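\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper, right=20mm, left=20mm, top=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title[Complete reducibility over Levi subgroups]{On complete reducibility of simple $\GL_n$-modules over Levi subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L(\lambda)$ be a simple module for $\GL_n$ over an algebraically closed field of characteristic $p>0$. In 1998, Brundan, Kleshchev and Suprunenko determined when $L(\lambda)$ is completely reducible over $\GL_{n-1}\times\GL_1$. We solve this problem for all other Levi subgroups, for every highest weight and every prime. The answer is an explicit congruence condition on the $p$-adic digits of $\lambda$. For $p$-restricted $\lambda$, we also determine which simple modules occur in a completely reducible restriction.
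\end{abstract}

\maketitle

\section{Introduction}

Let $\GL_n$ be the general linear group over an algebraically closed field $K$ of characteristic $p>0$. Its simple rational modules $L(\lambda)$ are indexed by the set $X^+(n)$ of integer sequences $\lambda_1\geq\cdots\geq\lambda_n$, and $\lambda$ is called $p$-restricted if $\lambda_i-\lambda_{i+1}<p$ for all $i$. The restriction of $L(\lambda)$ to a Levi subgroup is usually not completely reducible, and its composition factors are not known in general. We determine when it is completely reducible. The essential case is that of a $p$-restricted weight and a standard subgroup $\GL_m\leq\GL_n$.

For a weight $\nu$ of any length and integers $j<k$, put
\[ d_\nu(j,k)=\#\{i\mid j\leq\nu_i<k\}. \]
If $\nu$ is a partition and $j\geq1$, this is the difference between the lengths of columns $j$ and $k$. A triple of integers $(j,k,b)$ is \emph{critical} for $\lambda\in X^+(n)$ if
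\[ \lambda_n<j<k\leq\lambda_1,\qquad b\geq1\qquad\text{and}\qquad p\mid k-j+b . \]
An \emph{$m$-obstruction} for $\lambda$ is a critical triple with
\[ b<m\qquad\text{and}\qquad 0\leq d_\lambda(j,k)-b<n-m . \]
A critical triple \emph{separates} $\mu\in X^+(m)$ from $\lambda$ if $d_\lambda(j,k)<b\leq d_\mu(j,k)$. We call $\mu$ \emph{admissible} for $\lambda$ if $\lambda_i\geq\mu_i\geq\lambda_{i+n-m}$ for all $i$ and no critical triple separates $\mu$ from $\lambda$. Our main result is as follows.

\begin{thmalph}\label{thm:A}
Let $\lambda\in X^+(n)$ be $p$-restricted and let $1\leq m\leq n-2$. Then $L(\lambda)$ is completely reducible over $\GL_m$ if and only if $\lambda$ has no $m$-obstruction. In that case, $L(\mu)$ is a direct summand if and only if $\mu$ is admissible for $\lambda$, and non-isomorphic simple summands lie in different blocks.
\end{thmalph}

Along the way, we show that the Frobenius kernel detects complete reducibility.

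\begin{thmalph}\label{thm:B}
Let $\lambda\in X^+(n)$ be $p$-restricted and let $1\leq m<n$. Then $L(\lambda)$ is completely reducible over $\GL_m$ if and only if it is completely reducible over the first Frobenius kernel of $\GL_m$. In that case, all of its $\GL_m$-composition factors are $p$-restricted.
\end{thmalph}

Together, the two theorems give the answer for arbitrary weights and Levi subgroups.

\begin{thmalph}\label{thm:C}
Let $\lambda=\lambda^0+p\lambda^1+\cdots+p^e\lambda^e$ with all $\lambda^i\in X^+(n)$ $p$-restricted, and let $M=\GL_{m_1}\times\cdots\times\GL_{m_t}$ be a Levi subgroup of $\GL_n$ with all $m_h\leq n-2$. Then $L(\lambda)$ is completely reducible over $M$ if and only if $\lambda^i$ has no $m_h$-obstruction, for all $i$ and $h$.
\end{thmalph}

Up to conjugacy, the only proper Levi subgroup not covered by Theorem \ref{thm:C} is $\GL_{n-1}\times\GL_1$. It was treated by J. Brundan, A. Kleshchev and I. Suprunenko in \cite{BKS}, which extends earlier work of Kleshchev \cite{Kle}. The same authors classified the \emph{completely splittable} modules, that is, those which are completely reducible over all Levi subgroups at once; see also the character formula of O. Mathieu and G. Papadopoulo \cite{MP}. For classical groups, Suprunenko \cite{Sup} proved that large $p$-restricted simple modules are not completely reducible over naturally embedded subgroups of at most half the rank. In type $\mathrm A$, her hypothesis is $\lambda_1-\lambda_n\geq2p-1$. By Corollary \ref{cor:bound} below, $\lambda_1-\lambda_n>p$ suffices whenever $2\leq m\leq n-2$, and this bound is sharp. We know of no earlier criterion for an individual subgroup $\GL_m$ with $2<m<n-1$.

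Theorem \ref{thm:A} does not follow by iterating the criterion of \cite{BKS}, because the intermediate restrictions need not be completely reducible. For instance, if $2\leq m\leq n-2$ then $L(1,0,\ldots,0,-1)$ is completely reducible over $\GL_m$ precisely when $p\nmid m$. We work instead with the weights of the $\GL_m$-maximal vectors in $L(\lambda)$. Root vectors outside $\GL_m$ allow us to raise the first entry of such a weight and to lower its last entry. This reduces both directions of Theorem \ref{thm:A} to questions about two nodes, one in the first row and one in the last. Theorem \ref{thm:B} and the passage to Theorem \ref{thm:C} adapt arguments that J. Gruber \cite{Gru} gave for tensor products.

After fixing notation in Section \ref{sec:prelim}, we construct maximal vectors in Section \ref{sec:maximal}. Section \ref{sec:tests} contains tests for complete reducibility and the proof of Theorem \ref{thm:B}. The two directions of Theorem \ref{thm:A} occupy Sections \ref{sec:necessity} and \ref{sec:sufficiency}. We make the criterion more explicit in Section \ref{sec:consequences} and prove Theorem \ref{thm:C} in Section \ref{sec:reduction}.

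\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Our general reference is \cite{Jan}. Throughout, $1\leq m<n$ and $r=n-m$, and $H=\GL_m$ is the subgroup of $\GL_n$ acting on the first $m$ coordinates. Its first Frobenius kernel is $H_1$ and its natural module is $W$. We write $\Delta(\nu)$ and $\nabla(\nu)$ for Weyl modules and induced modules; the length of $\nu$ indicates the group. The standard basis of the weight lattice is $\eps_1,\eps_2,\ldots$, and $|\nu|=\sum_i\nu_i$. All congruences are modulo $p$.

The matrix units in the Lie algebra are denoted by $E_{ab}$. For $t>m$, the elements $E_{1t},\ldots,E_{mt}$ span a copy of $W$ under the adjoint action of $H$, and $E_{t1},\ldots,E_{tm}$ span a copy of $W^*$. The module $W\otimes\Delta(\mu)$ is filtered by the $\Delta(\mu+\eps_i)$ with $\mu+\eps_i$ dominant, each occurring once. The same holds for $W^*\otimes\Delta(\mu)$ and the weights $\mu-\eps_i$.

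A \emph{maximal vector} in an $H$-module is a non-zero weight vector fixed by the upper unitriangular subgroup of $H$. A maximal vector of weight $\mu$ generates a quotient of $\Delta(\mu)$. Let $\M_m(\lambda)\subseteq X^+(m)$ be the set of weights of the maximal vectors for $H$ in $L(\lambda)$.

We use two symmetries. First, put $\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$. Then $L(\lambda)^*\cong L(\lambda^*)$, and contravariant duality gives $\M_m(\lambda^*)=\M_m(\lambda)^*$. The map $(j,k,b)\mapsto(1-k,1-j,b)$ matches the critical triples for $\lambda$ with those for $\lambda^*$, and it preserves obstructions and separation. We call this \emph{duality}. Second, tensoring with a power of the determinant shifts $\lambda$, $\mu$, $j$ and $k$ by a constant, so we may assume that $\lambda_n=0$ when convenient. For a partition $\nu$, we write $\nu'_j$ for the length of column $j$. The \emph{residue} of the node in row $i$ and column $j$ is $j-i$ modulo $p$.

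\subsection{Standard facts}

Weights $\mu,\nu\in X^+(m)$ are \emph{linked} if $|\mu|=|\nu|$ and the sequences $(\mu_i-i)_i$ and $(\nu_i-i)_i$ agree modulo $p$ up to a permutation. Two partitions are linked if and only if they have the same number of nodes of each residue. Every $H$-module is the direct sum of its components in the linkage classes \cite[II.6.17, II.7.3]{Jan}.

The restriction of $\nabla(\lambda)$ to $H$ has a good filtration \cite[II.4.24]{Jan}. By \cite[II.4.16]{Jan} and the classical branching rule, $\nabla(\lambda)$ therefore has a maximal vector of weight $\mu\in X^+(m)$ if and only if
\begin{equation}\label{eq:interlace}
\lambda_i\geq\mu_i\geq\lambda_{i+r}\qquad\text{for }1\leq i\leq m.
\end{equation}
In particular, \eqref{eq:interlace} holds for all $\mu\in\M_m(\lambda)$. For partitions, it says that $\lambda'_j-r\leq\mu'_j\leq\lambda'_j$ for all $j$. Hence it implies
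\begin{equation}\label{eq:lower}
d_\lambda(j,k)\leq d_\mu(j,k)+r .
\end{equation}

By Smith's theorem \cite[II.2.11]{Jan}, the weight spaces of $L(\lambda)$ whose weights begin with $\lambda_1,\ldots,\lambda_{a-1}$ add up to the simple module $L(\lambda_a,\ldots,\lambda_n)$ for the general linear group on the coordinates $a,\ldots,n$. This subspace is fixed pointwise by the root subgroups for $\eps_i-\eps_c$ with $i<a$ and $i<c$.

Suppose that $\lambda$ is $p$-restricted. By Curtis' theorem \cite[II.3.10, II.3.15]{Jan}, a vector of $L(\lambda)$ that is annihilated by all $E_{ab}$ with $a<b$ lies in the highest weight space. We also note that
\begin{equation}\label{eq:gap}
\lambda_n<j<k\leq\lambda_1\ \text{ and }\ d_\lambda(j,k)=0\qquad\Longrightarrow\qquad k-j\leq p-2 ,
\end{equation}
since in this situation $\lambda_i\geq k$ and $\lambda_{i+1}\leq j-1$ for some $i$.

\subsection{A Casimir element}

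The central element
\[ C_m=\frac12\Big(\sum_{a,b\leq m}E_{ab}E_{ba}-m\sum_{a\leq m}E_{aa}\Big)=\sum_{a<b\leq m}E_{ba}E_{ab}+\sum_{a\leq m}\Big(\binom{E_{aa}}{2}-(a-1)E_{aa}\Big) \]
of $U(\mathfrak{gl}_m(\mathbb{Q}))$ lies in the Kostant $\Z$-form, so it acts on $H$-modules in every characteristic. It acts on $L(\mu)$ by the scalar $\gamma(\mu)=\sum_i\big(\binom{\mu_i}{2}-(i-1)\mu_i\big)$, and
\[ \gamma(\mu+\eps_i)-\gamma(\mu)=\mu_i+1-i . \]
For $a\leq m$, one computes $[C_m,E_{an}]=\sum_{c\leq m}E_{cn}E_{ac}$. Hence
\begin{equation}\label{eq:double}
\big[[C_m,E_{an}],E_{1n}\big]=E_{1n}E_{an}=E_{an}E_{1n}.
\end{equation}
If $m=n-1$ then, by definition,
\begin{equation}\label{eq:difference}
\sum_{a\leq m}E_{na}E_{an}=C_n-C_m-\binom{E_{nn}}{2}+mE_{nn}.
\end{equation}

\section{Maximal vectors in restrictions}\label{sec:maximal}

We first record how to pass to smaller rank.

\begin{Lemma}\label{lem:truncation}
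Let $\lambda\in X^+(n)$.
\begin{enumerate}
\item If $m\geq2$ and $\mu\in\M_m(\lambda)$ satisfies $\mu_1=\lambda_1$, then $(\mu_2,\ldots,\mu_m)\in\M_{m-1}(\lambda_2,\ldots,\lambda_n)$.
\item Let $\nu$ consist of $m'+r'$ consecutive entries of $\lambda$, where $1\leq m'\leq m$ and $1\leq r'\leq r$. If $L(\lambda)$ is completely reducible over $H$, then $L(\nu)$ is completely reducible over $\GL_{m'}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $V(i)$ be the sum of the weight spaces of $L(\lambda)$ whose weights have $i$-th entry $\lambda_1$. By Smith's theorem and conjugation by a permutation matrix, $V(i)\cong L(\lambda_2,\ldots,\lambda_n)$ for the group $\GL_{n-1}$ on the coordinates other than $i$. Taking $i=1$ gives (1).

Suppose that $L(\lambda)$ is completely reducible over $H$. Then so is the $H$-submodule $V(n)$. By Smith's theorem for $H$, each simple $H$-summand of $L(\lambda)$ meets $V(1)$ in zero or in a simple module for the group $\GL_{m-1}$ on the coordinates $2,\ldots,m$. Thus $L(\lambda_2,\ldots,\lambda_n)$ is completely reducible over both $\GL_m$ and $\GL_{m-1}$. By duality, the same is true of $L(\lambda_1,\ldots,\lambda_{n-1})$. We may therefore delete an entry at either end of $\lambda$ while decreasing either $m$ or $r$ by one, and (2) follows.
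\end{proof}

The next result is an analogue for restrictions of \cite[Proposition 3.5]{Gru}. It is important for us that the new weight can be prescribed.

\begin{Proposition}\label{prop:raise}
Let $\lambda$ be $p$-restricted and let $v\in L(\lambda)$ be a maximal vector for $H$ of weight $\mu$.
\begin{enumerate}
\item Suppose that $\mu\neq(\lambda_1,\ldots,\lambda_m)$ and let $a$ be minimal with $\mu_a<\lambda_a$. Then for some $t>m$, the vector $E_{at}v$ is maximal of weight $\mu+\eps_a$.
\item Suppose that $\mu_m>\lambda_n$. Then for some $t>m$, the vector $E_{tm}v$ is maximal of weight $\mu-\eps_m$.
\end{enumerate}
\end{Proposition}
\begin{proof}
In (1), Smith's theorem allows us to replace $\lambda$ by $(\lambda_a,\ldots,\lambda_n)$ and so to assume that $a=1$. For $t>m$, the elements $E_{1t}$ and $E_{tm}$ are centralized by the upper unitriangular subgroup of $H$. It is therefore enough to show that one of the given vectors is non-zero.

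Let $Z$ be the space of vectors that have weight $\mu_1$ for the first factor of the diagonal torus and are annihilated by $E_{12},\ldots,E_{1n}$. If $E_{1t}v=0$ for all $t>m$, then $v\in Z$. The space $Z$ is stable under the diagonal torus and under all $E_{bc}$ with $1<b<c$. It thus contains a non-zero weight vector annihilated by all $E_{bc}$ with $b<c$. Curtis' theorem gives $\mu_1=\lambda_1$, a contradiction.

Similarly, if $E_{tm}v=0$ for all $t>m$, then $v$ is annihilated by all $E_{bm}$ with $b\neq m$. Applying the transposition of $m$ and $n$, we get a non-zero vector that has weight $\mu_m$ for the last factor of the torus and is annihilated by all $E_{bn}$ with $b<n$. The space of such vectors is stable under the torus and under all $E_{bc}$ with $b<c<n$. As before, $\mu_m=\lambda_n$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor:subsequence}
Let $\lambda$ be $p$-restricted, let $m\geq2$ and let $(\kappa_1,\ldots,\kappa_m)$ be a subsequence of $\lambda$. If $\kappa_1\leq k\leq\lambda_1$ and $\lambda_n\leq j\leq\kappa_m$, then $(k,\kappa_2,\ldots,\kappa_{m-1},j)\in\M_m(\lambda)$.
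\end{Corollary}
\begin{proof}
Some permutation of $\lambda$ begins with $\kappa$. A vector of this extremal weight is maximal for $H$, because $\kappa$ is dominant. Now apply Proposition \ref{prop:raise} repeatedly.
\end{proof}

\section{Tests for complete reducibility}\label{sec:tests}

Our sufficient condition is a variant of \cite[Proposition 4.7]{BK}.

\begin{Lemma}\label{lem:sufficient}
Let $\lambda\in X^+(n)$. Then $L(\lambda)$ is completely reducible over $H$ in each of the following cases:
\begin{enumerate}
\item every maximal vector in $L(\lambda)$ generates a simple $H$-module;
\item no two distinct weights in $\M_m(\lambda)$ are linked.
\end{enumerate}
\end{Lemma}
\begin{proof}
If a maximal vector generates a non-simple module, then the radical of this module contains a maximal vector of a smaller, linked weight. So (2) implies (1).

Assume (1). The module $L(\lambda)$ has a non-degenerate symmetric bilinear form with $(gv,w)=(v,g^{\mathsf T}w)$ for $g\in\GL_n$. We show by induction on the dimension that every non-degenerate $H$-submodule $U\neq0$ is completely reducible. Let $\mu$ be maximal among the weights of $U$ and let $U'$ be the submodule generated by $U_\mu$. By (1), $U'$ is a direct sum of copies of $L(\mu)$. The form is non-degenerate on $U_\mu$, so its radical on $U'$ is a submodule without the weight $\mu$, and hence is zero. Thus $U$ is the direct sum of $U'$ and its orthogonal complement in $U$, to which induction applies.
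\end{proof}

For the necessary condition, we use the following part of \cite[Theorem 5.11]{BK}; see also \cite[Theorem 7.1]{Gru}.

\begin{Theorem}[Brundan--Kleshchev]\label{thm:BK}
Let $\kappa,\kappa+\eps_m\in X^+(m)$ and put $c=\kappa_m+1-m$. If $\Hom_H(\Delta(\kappa+\eps_m),W\otimes L(\kappa))\neq0$, then there is an injection
\[ \varphi\colon\{i<m\mid\kappa_i>\kappa_{i+1},\ \kappa_i-i\equiv c\}\longrightarrow\{a\mid 1<a<m,\ \kappa_{a-1}>\kappa_a,\ \kappa_a+1-a\equiv c\} \]
with $\varphi(i)>i$ for all $i$.
\end{Theorem}

\begin{Corollary}\label{cor:test}
Let $\lambda$ be $p$-restricted, let $m\geq2$ and suppose that $L(\lambda)$ is completely reducible over $H$. Let $\mu\in\M_m(\lambda)$ satisfy
\[ \mu_1>\mu_2,\qquad\mu_m>\lambda_n\qquad\text{and}\qquad\mu_1-1\equiv\mu_m-m . \]
Then there is an index $a$ with $1<a<m$, $\mu_{a-1}>\mu_a$ and $\mu_a+1-a\equiv\mu_1-1$.
\end{Corollary}
\begin{proof}
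A maximal vector $v$ of weight $\mu$ generates a copy of $L(\mu)$. By Proposition \ref{prop:raise}, some $E_{tm}v$ is maximal of weight $\kappa=\mu-\eps_m$. The action of $E_{t1},\ldots,E_{tm}$ defines an $H$-homomorphism $W^*\otimes L(\mu)\to L(\lambda)$. Its image is completely reducible and contains $E_{tm}v$, so it has $L(\kappa)$ as a quotient. Therefore
\[ 0\neq\Hom_H(W^*\otimes L(\mu),L(\kappa))\cong\Hom_H(L(\mu),W\otimes L(\kappa))\subseteq\Hom_H(\Delta(\mu),W\otimes L(\kappa)), \]
and we can take $a=\varphi(1)$ in Theorem \ref{thm:BK}.
\end{proof}

The following proof uses the commutation argument of \cite[Proposition 3.9]{Gru}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Simple $H$-modules are completely reducible over $H_1$, which gives one implication. Suppose that $L(\lambda)$ is completely reducible over $H_1$. The $H_1$-module generated by a maximal vector has a simple head, so it is simple.

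Assume that $\M_m(\lambda)$ contains a weight $\mu$ with $\mu_i-\mu_{i+1}\geq p$ for some $i$, and choose one with $|\mu|$ maximal. Let $v$ be a maximal vector of weight $\mu$. As $\mu\neq(\lambda_1,\ldots,\lambda_m)$, Proposition \ref{prop:raise} gives a maximal vector $w=E_{at}v$. Its weight $\mu+\eps_a$ is $p$-restricted, so $a=i+1$ and $\mu_i-\mu_{i+1}=p$. Then $E_{i,i+1}E_{i+1,i}w=(p-1)w\neq0$. Since $E_{i+1,i}$ commutes with $E_{i+1,t}$, it follows that $E_{i+1,i}v\neq0$. But $\mu_i\equiv\mu_{i+1}$, so $E_{i+1,i}$ annihilates the highest weight vector of the simple $H_1$-module of highest weight $\mu$. This contradiction shows that all weights in $\M_m(\lambda)$ are $p$-restricted.

A Weyl module with $p$-restricted highest weight is generated over $H_1$ by its highest weight vector (see \cite[Lemma 4.6]{Gru}, applied to $\SL_m$). Hence every maximal vector in $L(\lambda)$ generates a simple $H$-module. By Lemma \ref{lem:sufficient}, $L(\lambda)$ is a direct sum of modules $L(\mu)$ with $\mu\in\M_m(\lambda)$.
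\end{proof}

\section{Weights with an obstruction}\label{sec:necessity}

The next proposition is the only step in the proof of Theorem \ref{thm:A} that needs $m\leq n-2$.

\begin{Proposition}\label{prop:necessity}
Let $\lambda$ be $p$-restricted and let $r\geq2$. If $\lambda$ has an $m$-obstruction, then $L(\lambda)$ is not completely reducible over $H$.
\end{Proposition}
\begin{proof}
Suppose that $L(\lambda)$ is completely reducible over $H$, and choose an $m$-obstruction $(j,k,b)$ with $b$ minimal. Put $d=d_\lambda(j,k)$ and let $\nu=(\nu_0,\ldots,\nu_{d+1})$ be the sequence of consecutive entries of $\lambda$ with
\[ \nu_0\geq k>\nu_1\geq\cdots\geq\nu_d\geq j>\nu_{d+1}. \]
We have $b+1\leq m$ and $1\leq d+1-b\leq r$. By Lemma \ref{lem:truncation}, $L(\nu)$ is completely reducible over $\GL_{b+1}$. We will find an $m$-obstruction for $\lambda$ whose last entry is less than $b$.

\emph{Case 1: $d>b$.} Corollary \ref{cor:subsequence}, applied to the subsequence $(\nu_1,\ldots,\nu_{b+1})$ of $\nu$, gives
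\[ \mu=(k,\nu_2,\ldots,\nu_b,j)\in\M_{b+1}(\nu). \]
Since $k-1\equiv j-(b+1)$, Corollary \ref{cor:test} yields an index $2\leq a\leq b$ with $\mu_{a-1}>\mu_a$ and $\nu_a+1-a\equiv k-1$. We claim that $\nu_{a-1}>\nu_a$. This is clear for $a>2$. For $a=2$, the congruence says that $p\mid k-\nu_2$. Then $\nu_0-\nu_2\geq p$, and $\nu_1>\nu_2$ because $\lambda$ is $p$-restricted.

Put $l=\nu_a+1$. Then $j<l<k$, $d_\lambda(l,k)=a-1$ and $p\mid k-l+(a-1)$. So $(l,k,a-1)$ is an $m$-obstruction, contrary to the choice of $b$.

\emph{Case 2: $d=b$.} We first arrange that $k=\nu_0$. If $b\geq2$ and $k<\nu_0$, then $d_\lambda(j,k+1)=b$. As $r\geq2$, the triple $(j,k+1,b-1)$ would be an $m$-obstruction, which is impossible. If $b=1$, then
\[ j\leq k-p+1\leq\nu_0-p+1\leq\nu_1 , \]
so we can replace $(j,k,1)$ by the $m$-obstruction $(\nu_0-p+1,\nu_0,1)$ without changing $\nu$.

Now Corollary \ref{cor:subsequence}, applied to the subsequence $(\nu_0,\ldots,\nu_b)$, gives
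\[ \mu=(k,\nu_1,\ldots,\nu_{b-1},j)\in\M_{b+1}(\nu). \]
By Corollary \ref{cor:test}, there is an index $2\leq a\leq b$ with $\nu_{a-2}>\nu_{a-1}$ and $\nu_{a-1}+1-a\equiv j-(b+1)$. Put $l=\nu_{a-1}+1$ and $b'=b+1-a$. Then $j<l\leq k$ and $1\leq b'<b$, and we have $d_\lambda(j,l)=b'+1$ and $p\mid l-j+b'$. As $r\geq2$, the triple $(j,l,b')$ is an $m$-obstruction, again contrary to the choice of $b$.
\end{proof}

\section{Weights without obstructions}\label{sec:sufficiency}

In this section, $m=n-1$ is allowed. We first show that obstructions account for all linkage between admissible weights.

\begin{Lemma}\label{lem:unlinked}
If $\lambda$ has no $m$-obstruction, then no two distinct admissible weights in $X^+(m)$ are linked.
\end{Lemma}
\begin{proof}
Assume that $\lambda_n=0$ and put $s=\lambda_1$. An admissible weight $\mu$ is a partition with at most $m$ rows and $s$ columns. Define $y(\mu)\in\Z^s$ by $y(\mu)_j=j-\mu'_j$, so that
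\[ y(\mu)_k-y(\mu)_j=k-j+d_\mu(j,k)\qquad\text{for }j<k. \]
The entries of $y(\mu)$ form the complement of $\{\mu_i-i+1\mid1\leq i\leq m\}$ in $\{1-m,\ldots,s\}$; see \cite[I.(1.7)]{Mac}.

Suppose that $\mu\neq\nu$ are admissible and linked. Then $y(\mu)$ and $y(\nu)$ have the same sum and agree modulo $p$ up to a permutation. So they are conjugate under the affine Weyl group generated by the reflections in the hyperplanes $y_k-y_j\in p\Z$. A closed alcove is a fundamental domain for this group, so the two points lie strictly on opposite sides of one of these hyperplanes. After interchanging $\mu$ and $\nu$ if necessary, we get a critical triple $(j,k,b)$ with
\[ d_\mu(j,k)<b<d_\nu(j,k)\leq m . \]
Since $\nu$ is admissible, $b\leq d_\lambda(j,k)$. By \eqref{eq:lower}, $d_\lambda(j,k)<b+r$. So $(j,k,b)$ is an $m$-obstruction, a contradiction.
\end{proof}

Next we prove that all weights in $\M_m(\lambda)$ are admissible. The proof is a reduction to the following special case. It concerns the restriction studied in \cite{BKS}, but we give a direct argument.

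\begin{Lemma}\label{lem:base}
Let $m=n-1\geq2$ and let $\lambda$ be $p$-restricted without $m$-obstructions. Suppose that $\lambda_n=0$ and that $s=\lambda_1$ satisfies $p\mid s+m-1$. Then there is no $\mu\in\M_m(\lambda)$ with $\mu_1=s-1$ and $\mu_m\geq1$.
\end{Lemma}
\begin{proof}
For $1\leq j\leq s$, the last node in column $j$ of $\lambda$ has residue $z_j=j-\lambda'_j$. These residues are pairwise distinct. Indeed, for $j<k$ we have $z_k-z_j=k-j+d$ with $d=d_\lambda(j,k)<m$. If $d=0$, this is not divisible by $p$ by \eqref{eq:gap}. If $d\geq1$, it is not divisible by $p$ because $(j,k,d)$ is not an $m$-obstruction.

A weight satisfying \eqref{eq:interlace} is obtained from $\lambda$ by removing the last nodes of some columns. Hence no two such weights are linked, and $V=L(\lambda)$ is completely reducible over $H$ by Lemma \ref{lem:sufficient}.

Suppose that $\mu$ is as in the statement, with $|\mu|$ maximal, and let $v$ be a maximal vector of weight $\mu$. By Proposition \ref{prop:raise}, $E_{1n}v$ is maximal of weight $\mu+\eps_1$. Since $\lambda_m\geq\mu_m\geq1$, we have $z_1=1-m\equiv s$.

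\emph{Case 1: $\mu_a<\lambda_a$ for some $a\geq2$.} Take $a\geq2$ minimal with this property. By Proposition \ref{prop:raise}, $u=E_{an}E_{1n}v$ is maximal of weight $\mu+\eps_1+\eps_a$. The vector $E_{an}v$ has weight $\mu+\eps_a$ and lies in a homomorphic image of $W\otimes L(\mu)$. It therefore lies in a sum of submodules $L(\mu+\eps_i)$ with $i\leq a$. The indices $1<i<a$ are excluded by \eqref{eq:interlace}, and $i=a$ is excluded by the choice of $\mu$. So $C_m$ acts on $E_{an}v$ by $\gamma(\mu+\eps_1)$. Applying \eqref{eq:double} to $v$, we obtain
\[ \big(\gamma(\mu+\eps_1+\eps_a)-2\gamma(\mu+\eps_1)+\gamma(\mu)\big)u=u , \]
that is, $\mu_a+1-a\equiv s$. Put $l=\mu_a+1\geq2$. As $\lambda_a\geq l>\lambda_{a+1}$, we have $z_l=l-a\equiv s\equiv z_1$, a contradiction.

\emph{Case 2: $\mu=\bar\lambda-\eps_1$, where $\bar\lambda=(\lambda_1,\ldots,\lambda_m)$.} Let $V_i$ be the sum of the weight spaces of $V$ whose weights have last entry $i$. Then $V_0\cong L(\bar\lambda)$ and $v\in V_1$. Identify $W^*$ with the span of $E_{n1},\ldots,E_{nm}$ and consider the $H$-homomorphisms
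\[ f\colon W^*\otimes V_0\to V_1,\quad E_{na}\otimes x\mapsto E_{na}x,\qquad\quad g\colon V_1\to W^*\otimes V_0,\quad x\mapsto\sum_{a\leq m}E_{na}\otimes E_{an}x . \]
The map $f$ is surjective, because $V$ is generated from $V_0$ by the divided powers of the $E_{na}$.

Let $N$ be the component of $W^*\otimes V_0$ in the linkage class of $\mu$. The dominant weights $\bar\lambda-\eps_i$ satisfy \eqref{eq:interlace}, so no two of them are linked, and $N$ is a quotient of $\Delta(\mu)$. Since $E_{1n}v\neq0$, the vector $g(v)$ is maximal of weight $\mu$. It therefore generates $N$. By \eqref{eq:difference},
\[ f(g(v))=\big(\gamma(\lambda)-\gamma(\mu)+m\big)v=(s-1+m)v=0 . \]
Hence $f(N)=0$. But $v\in f(N)$ because $f$ is surjective, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:admissible}
If $\lambda$ is $p$-restricted and has no $m$-obstruction, then every weight in $\M_m(\lambda)$ is admissible and $L(\lambda)$ is completely reducible over $H$.
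\end{Proposition}
\begin{proof}
The second claim follows from the first by Lemmas \ref{lem:unlinked} and \ref{lem:sufficient}. We prove the first by induction on $n$ and, for fixed $n$, on $r$. Call $\mu\in\M_m(\lambda)$ \emph{bad} if some critical triple separates it from $\lambda$, and suppose that there is a bad weight. If $m=1$, then a separating triple has $b=1$ and $d_\lambda(j,k)=0$, which contradicts \eqref{eq:gap}. So $m\geq2$.

\emph{Step 1: every bad weight $\mu$ satisfies $\mu_1<\lambda_1$ and $\mu_m>\lambda_n$.} Let $(j,k,b)$ separate $\mu$ from $\lambda$ and suppose that $\mu_1=\lambda_1$. If $k>\lambda_2$, then
\[ d_\mu(j,k)=\#\{i\geq2\mid\mu_i\geq j\}\leq\#\{i\geq2\mid\lambda_i\geq j\}=d_\lambda(j,k), \]
which is false. So $k\leq\lambda_2$, and $(j,k,b)$ separates $(\mu_2,\ldots,\mu_m)$ from $(\lambda_2,\ldots,\lambda_n)$. The latter weight has no $(m-1)$-obstruction, since this would be an $m$-obstruction for $\lambda$. By Lemma \ref{lem:truncation}, we have a contradiction to the induction hypothesis. The second inequality follows by duality.

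\emph{Step 2: choice of a bad weight.} Fix a bad weight $\mu$ with $\mu_1-\mu_m$ maximal. By Step 1 and Proposition \ref{prop:raise}, the weights $\mu+\eps_1$ and $\mu-\eps_m$ lie in $\M_m(\lambda)$, and they are not bad. Thus any triple $(j,k,b)$ that separates $\mu$ from $\lambda$ satisfies
\[ d_{\mu+\eps_1}(j,k)<b\leq d_\mu(j,k)\qquad\text{and}\qquad d_{\mu-\eps_m}(j,k)<b\leq d_\mu(j,k). \]
This forces $k=\mu_1+1$, $j=\mu_m$ and $b=d_\mu(j,k)=m$. In particular, $(j,k,m)$ is the only separating triple.

If $k<\lambda_1$, then $(j,k+1,m-1)$ is critical and does not separate $\mu$ from $\lambda$. Since $d_\mu(j,k+1)=m$, we get
\[ m-1\leq d_\lambda(j,k+1)\leq n-2 , \]
so $(j,k+1,m-1)$ is an $m$-obstruction. Hence $k=\lambda_1$, and $j=\lambda_n+1$ by duality. If $r=1$, this contradicts Lemma \ref{lem:base}, once we normalize so that $\lambda_n=0$.

\emph{Step 3: the case $r\geq2$.} By Step 2, $d_\lambda(\lambda_n+1,\lambda_1)<m$. So every $(m+1)$-obstruction for $\lambda$ has last entry less than $m$ and is also an $m$-obstruction. Hence there is none. By induction on $r$, the module $L(\lambda)$ is a direct sum of simple $\GL_{m+1}$-modules $L(\nu)$ with $\nu$ admissible for $\lambda$. These weights $\nu$ are $p$-restricted by Theorem \ref{thm:B}. Choose one with $\mu\in\M_m(\nu)$.

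Since $(j,k,m)$ does not separate $\nu$ from $\lambda$, we have $d_\nu(j,k)<m$. By \eqref{eq:interlace}, the entries $\nu_2,\ldots,\nu_m$ lie between $\mu_m=j$ and $\mu_1=k-1$. It follows that $\nu_1\geq k$ and $\nu_{m+1}<j$, that is, $\nu_1=\lambda_1$ and $\nu_{m+1}=\lambda_n$. Thus $\nu$ and $\lambda$ have the same critical triples, and $(j,k,m)$ separates $\mu$ from $\nu$.

As $m+1<n$, the induction hypothesis now shows that $\nu$ has an $m$-obstruction $(j',k',b')$. By definition, $b'=d_\nu(j',k')<m$. The admissibility of $\nu$ gives $b'\leq d_\lambda(j',k')$, and \eqref{eq:lower}, applied to $\nu$, gives $d_\lambda(j',k')\leq b'+r-1$. So $(j',k',b')$ is an $m$-obstruction for $\lambda$, a contradiction.
\end{proof}

It remains to see that every admissible weight occurs. This needs no assumption on $\lambda$.

\begin{Proposition}\label{prop:occurs}
Let $\lambda\in X^+(n)$ and let $\mu\in X^+(m)$ be admissible for $\lambda$. Then $L(\mu)$ is an $H$-composition factor of $L(\lambda)$.
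\end{Proposition}
\begin{proof}
Assume that $\lambda_n=0$ and put $s=\lambda_1$. For $0\leq t\leq r$, let $\nu^t\in X^+(m+t)$ be the partition with column lengths $\min(\lambda'_j,\mu'_j+t)$. Then $\nu^0=\mu$ and $\nu^r=\lambda$. Fix $t\geq1$ and write $\nu=\nu^t$ and $\kappa=\nu^{t-1}$. It suffices to show that $\kappa\in\M_{m+t-1}(\nu)$.

The partition $\nu$ is obtained from $\kappa$ by adding one node to each column in $S=\{j\mid\lambda'_j\geq\mu'_j+t\}$. If $1\leq j<k\leq s$ with $j\notin S$ and $k\in S$, then $b=d_\kappa(j,k)=\lambda'_j-(\mu'_k+t-1)$ satisfies $d_\lambda(j,k)<b\leq d_\mu(j,k)$. As $\mu$ is admissible, $p\nmid k-j+b$, that is, $j-\kappa'_j\not\equiv k-\kappa'_k$. So if we sort the columns $1,\ldots,s$ into classes according to $j-\kappa'_j$ modulo $p$, then $S$ meets each class in an initial segment.

By \eqref{eq:interlace}, $\nabla(\nu)$ has a maximal vector of weight $\kappa$ for $\GL_{m+t-1}$. Hence so does one of its composition factors $L(\tilde\nu)$. We have $\tilde\nu\leq\nu$ in the dominance order, so by \eqref{eq:interlace}, $\tilde\nu$ is obtained from $\kappa$ by adding one node to each column in a set $\tilde S\subseteq\{1,\ldots,s\}$. Since $\tilde\nu$ and $\nu$ are linked, $S$ and $\tilde S$ have equally many elements in each class. The previous paragraph now shows that $\tilde\nu'\leq\nu'$, that is, $\tilde\nu\geq\nu$. Therefore $\tilde\nu=\nu$.
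\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The criterion is given by Propositions \ref{prop:necessity} and \ref{prop:admissible}. The description of the summands follows from Propositions \ref{prop:admissible} and \ref{prop:occurs}, and the last claim follows from Lemma \ref{lem:unlinked}.
\end{proof}

\section{Consequences of the criterion}\label{sec:consequences}

In this section, $\lambda\in X^+(n)$ is $p$-restricted and $s=\lambda_1-\lambda_n$.

\begin{Corollary}\label{cor:bound}
If $2\leq m\leq n-2$ and $L(\lambda)$ is completely reducible over $H$, then $s\leq p$.
\end{Corollary}
\begin{proof}
Assume that $\lambda_n=0$ and let $\nu$ be a subsequence of $\lambda$ of length $m+1$ that contains the first and the last entry. Deleting either end of $\nu$ gives a weight in $\M_m(\lambda)$, so $\nu$ is $p$-restricted by Theorem \ref{thm:B}. For $1\leq j<k\leq s$, the number $b=d_\nu(j,k)$ satisfies $b<m$ and $0\leq d_\lambda(j,k)-b<r$. Hence $p\nmid k-j+b$, by Theorem \ref{thm:A} if $b\geq1$ and by \eqref{eq:gap} if $b=0$. The $s$ numbers $j-\nu'_j$ are therefore distinct modulo $p$.
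\end{proof}

The bound is attained: the weight $(p-1,0,\ldots,0,-1)$ has no $m$-obstruction when $m\equiv1$. If $m$ and $n-m$ are both large, then only two families of weights remain. The first is the family of weights studied in \cite{MP}.

\begin{Corollary}
Suppose that $m>p$, $n-m\geq p$ and $n\geq3p$. Then $L(\lambda)$ is completely reducible over $H$ if and only if one of the following holds:
\begin{enumerate}
\item $s+\#\{i\mid\lambda_n<\lambda_i<\lambda_1\}\leq p$;
\item for some integer $c$ with $\lambda_n<c<\lambda_1$, the interval $[m+2-g,\,m+s-2]$ contains no multiple of $p$, where $g=\#\{i\mid\lambda_i\neq c\}$.
\end{enumerate}
\end{Corollary}
\begin{proof}
For $\lambda_n<j<k\leq\lambda_1$ and $d=d_\lambda(j,k)$, let $I(j,k)$ be the set of integers $k-j+b$ with $\max(1,d-r+1)\leq b\leq\min(d,m-1)$. It consists of $\min(d,m-1,r,n-1-d)$ consecutive integers. By Theorem \ref{thm:A}, complete reducibility means that no $I(j,k)$ contains a multiple of $p$.

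Suppose that $\lambda_n<c<\lambda_1$ and that the number $g$ of entries different from $c$ is at most $p$. Then the union of the $I(j,k)$ with $j\leq c<k$ is the interval in (2). Indeed, each of them is contained in this interval, we have $I(c,c+1)=[m+2-g,m]$, and the choice $b=m-1$ produces all of $[m,m+s-2]$.

If (1) holds, then every $I(j,k)$ lies in $[1,p-1]$. If (2) holds, then $g+s\leq p+2$, so $g\leq p$ and the previous paragraph deals with the pairs $j\leq c<k$. All other pairs have $k-j\leq s-2$ and $d\leq g-2$, so again $I(j,k)\subseteq[1,p-1]$.

Conversely, assume complete reducibility. Then every pair has $d<p$ or $d\geq n-p$. Suppose first that $d<p$ always. If $s\leq1$, then (1) is clear. Otherwise $s\leq p$ by Corollary \ref{cor:bound}, and $I(\lambda_n+1,\lambda_1)=[s,\,s-1+d_\lambda(\lambda_n+1,\lambda_1)]$ does not contain $p$, which gives (1). In the remaining case, choose a pair with $d\geq n-p$ and $k-j$ minimal. If $k>j+1$, then $d=d_\lambda(j,j+1)+d_\lambda(j+1,k)<2p\leq n-p$. So $k=j+1$, and (2) holds with $c=j$.
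\end{proof}

\section{Reduction to restricted weights}\label{sec:reduction}

We now remove the assumption that $\lambda$ is $p$-restricted, arguing as in \cite[Theorem 9.2]{Gru}. We write $U^{[1]}$ for the Frobenius twist of a module $U$.

\begin{Proposition}\label{prop:digits}
Let $\lambda=\sigma+p\tau$, where $\sigma,\tau\in X^+(n)$ and $\sigma$ is $p$-restricted. Then $L(\lambda)$ is completely reducible over $H$ if and only if $L(\sigma)$ and $L(\tau)$ are.
\end{Proposition}
\begin{proof}
By Steinberg's tensor product theorem, $L(\lambda)\cong L(\sigma)\otimes L(\tau)^{[1]}$. If both $L(\sigma)$ and $L(\tau)$ are completely reducible over $H$, then $L(\lambda)$ is a direct sum of modules $L(\mu)\otimes L(\nu)^{[1]}$. Here $\mu$ is $p$-restricted by Theorem \ref{thm:B}, so these modules are simple.

Conversely, let $L(\lambda)$ be completely reducible over $H$, and hence over $H_1$. As an $H_1$-module, it is a direct sum of copies of $L(\sigma)$. By Theorem \ref{thm:B}, $L(\sigma)$ is completely reducible over $H$ and has a summand $L(\mu)$ with $\mu$ $p$-restricted. Then $L(\mu)\otimes L(\tau)^{[1]}$ is completely reducible. The functor $U\mapsto L(\mu)\otimes U^{[1]}$ on $H$-modules is exact, and it is fully faithful because $\End_{H_1}(L(\mu))=K$. It follows that every $H$-submodule of $L(\tau)$ is a direct summand.
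\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A module $V$ for a product $A\times B$ of algebraic groups is completely reducible if and only if it is so over $A$ and over $B$. Indeed, simple $A\times B$-modules are outer tensor products of simple modules. Conversely, if $V$ is completely reducible over both factors, then $V\cong\bigoplus_L L\otimes\Hom_A(L,V)$, where $L$ runs over the simple $A$-modules, and each $\Hom_A(L,V)$ embeds in $V$ as a $B$-module.

Each factor of $M$ is conjugate in $\GL_n$ to the standard subgroup $\GL_{m_h}$. By Proposition \ref{prop:digits} and induction on $e$, the module $L(\lambda)$ is therefore completely reducible over $M$ if and only if every $L(\lambda^i)$ is completely reducible over every $\GL_{m_h}$. Now apply Theorem \ref{thm:A}.
\end{proof}

\end{document}
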